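\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Sm}{\mathcal S}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left(#1\right)}
\newcommand{\convdist}{\overset{d}{\to}}
\newcommand{\dGHP}{d_{\mathrm{GHP}}}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Diam}{diam}
\DeclareMathOperator{\dist}{dist}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{remark}

\title{Local limit theorems for the height and diameter of random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

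\begin{document}
\maketitle

\begin{abstract}
We prove local limit theorems for the height and the diameter of a critical Bienaym\'e tree conditioned to have $n$ vertices, for every aperiodic offspring distribution in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Earlier results for the height required at least a finite third moment. We also show that the tree has a scaling limit when it is conditioned on both its exact size and its exact height or diameter.

These results come from a non-asymptotic bound on the first and second differences of the law of the diameter of a uniform tree with arbitrary given degrees, which we prove by regrafting a subtree onto a longest path. The same bound gives a local limit theorem for the diameter of a uniform unlabelled tree, and shows that asymptotically half of all unlabelled trees are bicentral.
\end{abstract}

\section{Introduction}\label{sec:intro}

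\subsection{The height and diameter of a Bienaym\'e tree}

The height $\Ht(T)$ of a rooted tree $T$ is the greatest distance from the root to a vertex, and the diameter $\Diam(T)$ is the greatest distance between two vertices. When a sequence of random trees has a scaling limit, the limiting distributions of these two quantities can be read off from it. The probability that either of them takes a given value cannot, since the scaling limit does not see a bounded change in the distances. These individual probabilities are the subject of this paper.

Let $\xi$ have distribution $(p_k)_{k\ge0}$ on $\N_0$, with $\E{\xi}=1$ and $p_1<1$. Let $T^n$ be a Bienaym\'e (or Galton--Watson) tree with offspring distribution $\xi$, conditioned to have $n$ vertices; we only consider $n$ for which this makes sense. Put $S_n=\sum_{i=1}^n(\xi_i-1)$, where the $\xi_i$ are independent copies of $\xi$. Our main hypothesis is that, for some $\alpha\in(1,2]$ and some increasing sequence $a_n\to\infty$,
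\begin{equation}\label{eq:A}
\gcd\{k:p_k>0\}=1\quad\text{and}\quad S_n/a_n\convdist L,\quad\text{where }\E{e^{-\theta L}}=e^{\theta^\alpha}\text{ for }\theta\ge0.\tag{A}
\end{equation}
Set $m_n=n/a_n$. Finite variance is a special case of $\alpha=2$, with $m_n=\sqrt{2n/\mathrm{Var}(\xi)}$.

Let $\mathbb M$ be the space of compact metric probability spaces, up to isomorphism, with the Gromov--Hausdorff--Prokhorov distance $\dGHP$. For a finite tree $T$, write $m_n^{-1}T$ for its vertex set with the graph distance divided by $m_n$ and the uniform measure. Let $\Tcal_\alpha$ be the $\alpha$-stable tree of unit mass, so that $\Tcal_2$ is a multiple of the Brownian continuum random tree. The convergence of the contour process, proved by Aldous~\cite{aldous} for finite variance and by Duquesne~\cite[Theorem 3.1]{duquesne} in general, has the following consequence.

\begin{theorem}[Aldous, Duquesne]\label{thm:AD}
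Assume \eqref{eq:A}, and let $X$ be either $\Ht$ or $\Diam$. Then
\[
\left(m_n^{-1}T^n,\ m_n^{-1}X(T^n)\right)\convdist\left(\Tcal_\alpha,\ X(\Tcal_\alpha)\right)\quad\text{in }\mathbb M\times\mathbb R.
\]
\end{theorem}

We show that no further assumption is needed for the corresponding local statement.

\begin{theorem}\label{thm:llt}
Assume \eqref{eq:A}, and let $X$ be either $\Ht$ or $\Diam$. Then $X(\Tcal_\alpha)$ has a Lipschitz density $f$, and
\[
\sup_{k\in\Z}\left|m_n\Prob{X(T^n)=k}-f(k/m_n)\right|\to0\quad\text{as }n\to\infty.
\]
More precisely, the left-hand side is $O\big(\sqrt{\kappa_n+1/m_n}\big)$, where $\kappa_n$ is the Kolmogorov distance between the laws of $X(T^n)/m_n$ and $X(\Tcal_\alpha)$.
\end{theorem}

The method also describes the tree on the event $\{X(T^n)=k\}$.

\begin{theorem}\label{thm:cond}
In the setting of \autoref{thm:llt}, suppose that $f(x)>0$. There is a probability measure $Q_x$ on $\mathbb M$ such that, for all integers $k_n$ with $k_n/m_n\to x$, the law of $m_n^{-1}T^n$ given $X(T^n)=k_n$ converges weakly to $Q_x$. Moreover, $Q_x$ is the weak limit as $\delta\downarrow0$ of the law of $\Tcal_\alpha$ given $|X(\Tcal_\alpha)-x|\le\delta$.
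\end{theorem}

\subsection{Trees with given degrees}

Both theorems rest on an estimate which holds for each degree sequence separately. For $\nu:\Z\to\mathbb R$, write $\Delta\nu(k)=\nu(k+1)-\nu(k)$. If $X$ is an integer-valued random variable with mass function $\nu$, let
\[
\Sm_j(X)=\|\Delta^j\nu\|_1=\sum_{k\in\Z}|\Delta^j\nu(k)|,\qquad j=1,2.
\]
Thus $\Sm_1(X)$ is twice the total variation distance between $X$ and $X+1$, and
\begin{equation}\label{eq:sup}
\max_k\nu(k)\le\Sm_1(X),\qquad\max_k|\Delta\nu(k)|\le\Sm_2(X).
\end{equation}

Let $V\subset\N$ be finite with $|V|\ge3$, and let $(d_v)_{v\in V}$ be positive integers with sum $2|V|-2$. Let $\mathbb T$ be the set of unrooted trees on $V$ in which each $v$ has degree $d_v$. All of these trees have the same set of leaves $\Lambda=\{v:d_v=1\}$. Put
\[
\lambda=|\Lambda|,\qquad\sigma^2=\sum_{v\in V}(d_v-2)^2.
\]
Given weights $w_x\in\N_0$ for $x\in\Lambda$, define the \emph{weighted diameter} of $T\in\mathbb T$ by
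\[
X_w(T)=\max\{\dist(x,y)+w_x+w_y:\ x,y\in\Lambda,\ x\ne y\}.
\]
If all weights vanish, this is the diameter. If just one leaf has a weight, and that weight is large, it is the height measured from that leaf, plus a constant.

\begin{theorem}\label{thm:smooth}
There is an absolute constant $C$ such that, for all degrees and weights, a uniform element $T$ of $\mathbb T$ satisfies
\[
\Sm_1(X_w(T))\le C\,\frac{\sigma}{\lambda}\qquad\text{and}\qquad\Sm_2(X_w(T))\le C\,\frac{\sigma^2}{\lambda^2}.
\]
\end{theorem}

We prove this in \autoref{sec:regraft}. The idea is to pick a leaf, cut out its neighbour together with the subtrees hanging there, and insert this piece into a longest path. If the place of insertion is chosen well, the operation is injective and raises $X_w$ by exactly one for all but about $\sigma$ of the $\lambda$ leaves. This gives the first bound. For the second, we use two such operations, acting on opposite sides of the same vertex, and show that one of them usually preserves the set of trees which the other cannot produce.

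In \autoref{sec:rooted} we pass to rooted trees. Let $n\ge3$ and let $\mathbf D\in\N_0^n$ have sum $n-1$. Write $T_{\mathbf D}$ for a uniform rooted tree on $\{1,\dots,n\}$ in which each vertex $i$ has $D_i$ children, and put
\[
n_0(\mathbf D)=\#\{i:D_i=0\},\qquad\varepsilon(\mathbf D)=\frac{1}{n_0(\mathbf D)}\Big(\sum_{i=1}^n(D_i-1)^2\Big)^{1/2}.
\]

\begin{corollary}\label{cor:degrees}
Let $X$ be either $\Ht$ or $\Diam$. Then $\Sm_j(X(T_{\mathbf D}))\le C\varepsilon(\mathbf D)^j$ for $j=1,2$, with $C$ absolute. Suppose further that $(X(T_{\mathbf D^n})-\beta_n)/b_n$ converges in distribution, where $b_n\to\infty$ and $b_n\varepsilon(\mathbf D^n)=O(1)$. Then the limit has a Lipschitz density $f$, and
\[
\sup_{k\in\Z}\left|b_n\Prob{X(T_{\mathbf D^n})=k}-f\big((k-\beta_n)/b_n\big)\right|\to0.
\]
\end{corollary}

Randomising $\mathbf D$ yields \autoref{thm:llt}. It also yields a statement which needs no regularity of the tail of $\xi$.

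\begin{corollary}\label{cor:critical}
Assume only that $\E{\xi}=1$ and $p_1<1$, and let $X$ be either $\Ht$ or $\Diam$. Then $\Sm_1(X(T^n))\to0$. In particular, $\max_k\Prob{X(T^n)=k}\to0$, and $X(T^n)$ is asymptotically uniform modulo every fixed positive integer.
\end{corollary}

\autoref{thm:cond} is proved in \autoref{sec:cond}. In \autoref{sec:unlabelled} we use the weights $w_x$ to deal with symmetries. Recall that a tree is \emph{central} if its diameter is even and \emph{bicentral} otherwise.

\begin{theorem}\label{thm:unlabelled}
Let $U^n$ be uniform among the unlabelled unrooted trees with $n$ vertices, and let $f$ be the density of the limit in distribution of $\Diam(U^n)/\sqrt n$. Then $f$ may be taken to be Lipschitz, and
\[
\sup_{k\in\Z}\left|\sqrt n\,\Prob{\Diam(U^n)=k}-f(k/\sqrt n)\right|\to0.
\]
Moreover, $U^n$ is bicentral with probability $\frac12+O\big((\log n)^2/n\big)$.
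\end{theorem}

The limit in this statement exists, and is a multiple of $\Diam(\Tcal_2)$, by a theorem of Stufler~\cite[Theorem 1.1]{stufler}.

\subsection{Discussion}

The asymptotic study of the height began with R\'enyi and Szekeres~\cite{renyiszekeres} for labelled trees and de Bruijn, Knuth and Rice~\cite{dBKR} for plane trees. Flajolet and Odlyzko~\cite{FO} treated simply generated families, and a local limit theorem for these was proved by Flajolet, Gao, Odlyzko and Richmond~\cite{FGOR}. Their analytic hypothesis amounts to an exponential moment for $\xi$. Kesten and Pittel~\cite{kestenpittel} obtained a joint local limit theorem for the size, the height and the number of deepest vertices under a polynomial moment condition, which still requires $\E{\xi^3}<\infty$. We know of no earlier result which covers all offspring distributions of finite variance, or any of infinite variance. In the cases to which they apply, these earlier methods give more than ours, such as explicit error terms.

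Less was known about the diameter. Local estimates were given by Szekeres~\cite{szekeres} for uniform labelled trees and by Broutin and Flajolet~\cite{broutinflajolet} for unlabelled binary trees. Drmota and Gittenberger~\cite{drmotagittenberger} found the distribution of the height of unlabelled rooted trees. The limit laws $\Ht(\Tcal_\alpha)$ and $\Diam(\Tcal_\alpha)$ are studied in detail by Duquesne and Wang~\cite{duquesnewang}; we use no formula for them. For Bienaym\'e trees conditioned on their height alone, see Le Gall~\cite{legall}.

For trees with given degrees, scaling limits were proved by Broutin and Marckert~\cite{broutinmarckert} and Blanc-Renaudie~\cite{blancrenaudie}, and tail bounds for the height by Addario-Berry~\cite{addarioberry} and Addario-Berry and Donderwinkel~\cite{ABD}. When a positive proportion of the vertices are leaves, the scale of distances in those limit theorems is of order $1/\varepsilon(\mathbf D)$, so \autoref{cor:degrees} applies to the height and diameter whenever they converge. When almost all vertices have exactly one child, the scale is larger by a factor of order $n/n_0(\mathbf D)$, and we do not obtain a local limit theorem. Criticality cannot be dropped from \autoref{cor:critical}: Kortchemski~\cite[Theorem 4]{kortchemski} shows that in a heavy-tailed subcritical case the height has bounded fluctuations.

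Several of our ingredients come from elsewhere. The use of the quantities $\Sm_j$ to turn weak convergence into local convergence is developed by R\"ollin and Ross~\cite{rollinross}, and \autoref{lem:transfer} is a variant of their interpolation inequalities. Comparing neighbouring probabilities by a local rewiring is the switching method (see Wormald~\cite{wormald}), and our rewirings are subtree prune and regraft moves (see Evans and Winter~\cite{evanswinter}). The simplest move of this kind is visible in the line-breaking bijection of Foata and Fuchs (see~\cite{foatafuchs}): up to a relabelling of the leaves, carrying the last letter of the codeword to the front cuts out the parent of a leaf and makes it the root. Perturbing in a direction along which a maximum has derivative one is familiar from Malliavin calculus, as in Florit and Nualart~\cite{floritnualart}. Finally, to average over the degrees of $T^n$ we use the first step of the size-biased change of measure of Goldschmidt and Hill~\cite{goldschmidthill}.

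\section{Regrafting in a tree with given degrees}\label{sec:regraft}

In this section the degrees and weights are fixed. We first single out three leaves in each tree, then use them to define two maps which raise $X_w$ by one, and finally deduce \autoref{thm:smooth}.

Write $[x,y]$ for the path from $x$ to $y$. We say that a leaf is \emph{adjacent} to a set of vertices if its neighbour belongs to that set. For $T\in\mathbb T$, let
\[
W=W(T)=2+\max_P\sum_{v\in P}(d_v-2)^+,
\]
where the maximum is over paths $P$ in $T$. The non-leaf vertices of a path $P$, if there are any, form a path from which exactly $2+\sum_{v\in P}(d_v-2)^+$ edges lead out. Hence
\begin{equation}\label{eq:comb}
\text{at most $W$ leaves are adjacent to any one path.}
\end{equation}
Since $\sum_v(d_v-2)=-2$, we also have $W\le\lambda$. The next estimate follows from a standard argument with \L ukasiewicz paths, which we give in the Appendix.

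\begin{restatable}{lemma}{combmoment}\label{lem:W}
If $T$ is uniform on $\mathbb T$, then $\E{W^2}\le C\sigma^2$ for an absolute constant $C$.
\end{restatable}

Until the end of \autoref{sec:maps} we assume that $\lambda\ge3$.

\subsection{The frame of a tree}

To break ties, put $\eta_x=w_x+2^{-x}$ for $x\in\Lambda$. Distinct pairs of leaves have distinct sums $2^{-x}+2^{-y}\in(0,1)$. So there is a unique pair of leaves $a<b$ which maximises
\[
\rho(a,b):=\dist(a,b)+\eta_a+\eta_b,
\]
and $X_w(T)=\dist(a,b)+w_a+w_b$. Let $\gamma=[a,b]$. For a leaf $y\notin\{a,b\}$, let $\pi(y)$ be the vertex of $\gamma$ closest to $y$, and put
\[
r(y)=\dist(y,\gamma)+\eta_y.
\]
Let $c$ be the unique such leaf which maximises $r$, and let $z=\pi(c)$. We call $(a,b,c)$ the \emph{frame} of $T$, and $Y=\gamma\cup[c,z]$ its \emph{tripod}.

The following characterisation separates the conditions which involve $[a,z]$ from those which involve $[z,b]$.

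\begin{lemma}\label{lem:frame}
Let $a,b,c$ be distinct leaves with $a<b$, and define $\gamma,\pi,r$ and $z$ from them as above. Then $(a,b,c)$ is the frame if and only if every leaf $y\notin\{a,b\}$ satisfies
\begin{enumerate}[{\rm(F1)}]
\item $r(y)\le r(c)$;
\item if $\pi(y)\in[a,z]$, then $r(y)<\dist(\pi(y),a)+\eta_a$;
\item if $\pi(y)\in[z,b]$, then $r(y)<\dist(\pi(y),b)+\eta_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in (F2) and (F3) say respectively that $\rho(y,b)<\rho(a,b)$ and $\rho(a,y)<\rho(a,b)$. So the three conditions are necessary.

Conversely, suppose that they hold. If $\pi(y)\in[a,z]$, then (F1), together with (F3) for $c$, gives
\[
r(y)\le r(c)<\dist(z,b)+\eta_b\le\dist(\pi(y),b)+\eta_b.
\]
The symmetric argument applies if $\pi(y)\in[z,b]$. So both inequalities hold for every $y$, wherever $\pi(y)$ lies. If $y,y'\notin\{a,b\}$ are distinct leaves with $\pi(y)\in[a,\pi(y')]$, it follows that
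\[
\rho(y,y')\le r(y)+\dist(\pi(y),\pi(y'))+r(y')<\rho(a,b).
\]
Thus $\{a,b\}$ is the maximising pair, and (F1) identifies $c$.
\end{proof}

\subsection{Two regrafting maps}\label{sec:maps}

Let $x,x'$ be distinct neighbours of a vertex $v$. To \emph{prune $v$ from between $x$ and $x'$} is to delete the edges $xv$ and $vx'$ and add the edge $xx'$. This leaves two trees, and we call the one containing $v$ the \emph{bush}. To \emph{regraft} $v$ into an edge $yy'$ of the other tree is to replace that edge by $yv$ and $vy'$. The result is again an element of $\mathbb T$.

Fix a leaf $u$, and let
\[
\mathcal B_u=\{T\in\mathbb T:\ u\text{ is adjacent to the tripod of }T\}.
\]
For $T\notin\mathcal B_u$, let $v$ be the neighbour of $u$, and let $v^-$ be the next vertex on the path from $v$ to $\gamma$. Prune $v$ from between $u$ and $v^-$. The tripod is untouched and is disjoint from the bush. Now
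\begin{itemize}
\item regraft $v$ into the edge of $[z,a]$ incident to $z$, to obtain $\phi_u(T)$; or
\item regraft $v$ into the edge of $[z,b]$ incident to $z$, to obtain $\psi_u(T)$.
\end{itemize}
In both cases the path from $a$ to $b$ gains the vertex $v$. Computing $\pi$ and $r$ with respect to this new path, we find that each leaf $y\notin\{a,b\}$ is in one of three cases.
\begin{enumerate}[(i)]
\item If $v\notin[y,\pi(y)]$, then this path is untouched, and $\pi(y)$ and $r(y)$ are unchanged.
\item If $y=u$, then $\pi(y)$ is unchanged and $r(y)$ falls by one.
\item Otherwise $y$ lies in the bush. Its new projection is $v$, and $r(y)$ falls by the original distance from $v$ to $\gamma$.
\end{enumerate}

\begin{lemma}\label{lem:maps}
The maps $\phi_u,\psi_u:\mathbb T\setminus\mathcal B_u\to\mathbb T$ are injective. They preserve the frame and the vertex $z$, and they increase $X_w$ by exactly one.
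\end{lemma}

\begin{proof}
We treat $\phi_u$; the argument for $\psi_u$ is symmetric. The leaf $c$ is in case (i), so $z$ and $r(c)$ are unchanged. No value of $r$ increases, so (F1) still holds. For leaves in cases (i) and (ii), the right-hand sides in (F2) and (F3) do not decrease, so these conditions still hold. A leaf $y$ in case (iii) now projects to $v$, which is not in $[z,b]$, and the new distance from $v$ to $a$ is the old distance from $z$ to $a$. So (F2) for $y$ follows from $r(y)\le r(c)$ and the original condition (F2) for $c$. By \autoref{lem:frame} the frame is preserved, and so $X_w$ increases by one.

To recover $T$ from $\phi_u(T)$, find the frame, prune the neighbour of $z$ in $[z,a]$ from between its two neighbours on $\gamma$, and regraft it into the edge incident to $u$.
\end{proof}

Let $\mathcal N_u$ be the set of trees in $\mathbb T$ which are \emph{not} in the image of $\phi_u$. The key point is that $\mathcal N_u$ is almost invariant under the maps which act on the other side of $z$.

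\begin{proposition}\label{prop:stable}
Let $T\in\mathcal N_u$. For all but at most $4W(T)$ leaves $u'$, the tree $\psi_{u'}(T)$ is defined and belongs to $\mathcal N_u$.
\end{proposition}

\begin{proof}
We first describe the image of $\phi_u$. For any $T\in\mathbb T$, with frame $(a,b,c)$, let $q$ be the neighbour of $z$ in $[z,a]$. Call $T$ \emph{eligible} if $u\notin\{a,b,c\}$, $q\ne a$ and $\pi(u)\ne q$. In that case, let $T^u$ be obtained by pruning $q$ from between its neighbours on $\gamma$ and regrafting it into the edge incident to $u$. We claim that
\begin{equation}\label{eq:image}
T\notin\mathcal N_u\iff T\text{ is eligible and }T^u\text{ has frame }(a,b,c).
\end{equation}
Indeed, if $T=\phi_u(S)$, then $T$ is eligible and $T^u=S$, which has the same frame by \autoref{lem:maps}. Conversely, suppose that the right-hand side holds. In $T^u$ the neighbour of $u$ is $q$, which is off the tripod because $u\notin\{a,b,c\}$. So $\phi_u(T^u)$ is defined, and it equals $T$.

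For eligible $T$, let $\pi^u$ and $r^u$ be the analogues of $\pi$ and $r$ in $T^u$, with respect to the path from $a$ to $b$. For a leaf $y\notin\{a,b\}$,
\begin{equation}\label{eq:undo}
(\pi^u(y),r^u(y))=
\begin{cases}
(\pi(u),\ r(y)+\dist(u,\gamma))&\text{if }\pi(y)=q,\\
(\pi(u),\ r(u)+1)&\text{if }y=u,\\
(\pi(y),\ r(y))&\text{otherwise,}
\end{cases}
\end{equation}
where the right-hand side is computed in $T$. In particular, $\pi^u(c)=z$ and $r^u(c)=r(c)$.

Now let $T\in\mathcal N_u$. If $T$ is not eligible, put $Z=Y\cup[u,z]$. If it is, then by \eqref{eq:image} and \autoref{lem:frame} some leaf $y$ violates one of (F1)--(F3) for the triple $(a,b,c)$ in $T^u$; put $Z=Y\cup[u,z]\cup[y,z]$, with all paths taken in $T$. By \eqref{eq:comb}, at most $4W(T)$ leaves are adjacent to $Z$. Let $u'$ be any other leaf, so that $\widetilde T=\psi_{u'}(T)$ is defined.

The tree $\widetilde T$ has the same frame and the same path $[a,z]$ as $T$, and hence the same vertex $q$. Unless $u\in\{a,b\}$, the path from $u$ to $\gamma$ is untouched, by case (i). So $\widetilde T$ is eligible if and only if $T$ is. If neither is eligible, we are done by \eqref{eq:image}.

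Suppose that both are eligible. The paths from $y$ and $c$ to $\gamma$ are also untouched, so by \eqref{eq:undo} the values of $\pi^u(y)$, $r^u(y)$ and $r^u(c)$ are the same in $\widetilde T^u$ as in $T^u$. The paths from $a$ to $b$ in these two trees differ only by one extra vertex, next to $z$ on the side of $b$. Therefore a violation of (F1) or (F2) by $y$ persists in $\widetilde T^u$, and so does a violation of (F3) with $\pi^u(y)\ne z$. The remaining possibility is a violation of (F3) with $\pi^u(y)=z$. But then, by (F3) for $c$ in $T$,
\[
r^u(y)\ge\dist(z,b)+\eta_b>r(c)=r^u(c),
\]
so $y$ also violates (F1). In every case $(a,b,c)$ is not the frame of $\widetilde T^u$, and $\widetilde T\in\mathcal N_u$ by \eqref{eq:image}.
\end{proof}

\subsection{The first and second differences}

From now on $T$ is uniform on $\mathbb T$. If $\lambda=2$, we regard the maps $\psi_u$ as nowhere defined. For a function $G:\mathbb T\to[0,1]$, put
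\[
\nu_G(k)=\E{G(T);\,X_w(T)=k},\qquad
\ell_G(T)=\frac1\lambda\sum_{u\in\Lambda}\big(G(T)-G(\psi_u(T))\big)^+,
\]
where $G(\psi_u(T))$ is read as $0$ if $\psi_u(T)$ is undefined. We call $\ell_G$ the \emph{loss} of $G$. When $G$ is the indicator of a set $\mathcal A$, we write $\nu_{\mathcal A}$ and $\ell_{\mathcal A}$.

\begin{lemma}\label{lem:loss}
For all integers $k<k'$,
\[
\nu_G(k)-\nu_G(k')\le\E{\ell_G(T);\,k\le X_w(T)<k'}.
\]
Consequently, $\max_k\nu_G(k)\le\E{\ell_G(T)}$ and $\|\Delta\nu_G\|_1\le2\,\E{\ell_G(T)}$.
\end{lemma}

\begin{proof}
By \autoref{lem:maps} and uniformity, $\E{G(\psi_u(T));\,X_w(T)=k}\le\nu_G(k+1)$ for each $u$. Subtracting from $\nu_G(k)$ and averaging over $u$ gives the inequality for $k'=k+1$, and the general case follows by summing. Letting $k'\to\infty$ bounds $\nu_G(k)$. Finally, the negative part of $\Delta\nu_G$ has sum at most $\E{\ell_G(T)}$, and the positive part has the same sum because $\nu_G$ has finite support.
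\end{proof}

\begin{proposition}\label{prop:differences}
We have
\[
\Sm_1(X_w(T))\le4\,\E{W/\lambda}\qquad\text{and}\qquad\Sm_2(X_w(T))\le32\,\E{(W/\lambda)^2}.
\]
\end{proposition}

\begin{proof}
If $\lambda=2$, then $W/\lambda=1$ and the bounds are trivial, so assume that $\lambda\ge3$. Let $\nu=\nu_{\mathbb T}$ be the mass function of $X_w(T)$. The tripod is a union of two paths, so by \eqref{eq:comb} a tree lies in $\mathcal B_u$ for at most $2W$ leaves $u$. Hence $\ell_{\mathbb T}\le2W/\lambda$, and \autoref{lem:loss} gives the first bound.

For the second, fix $u$. The map $\phi_u$ is a bijection from $\mathbb T\setminus\mathcal B_u$ to $\mathbb T\setminus\mathcal N_u$ which raises $X_w$ by one, and so
\[
\Delta\nu(k)=\nu_{\mathcal N_u}(k+1)-\nu_{\mathcal B_u}(k).
\]
If $T\in\mathcal B_u$ and $\psi_{u'}(T)$ is defined, then $\psi_{u'}(T)\in\mathcal B_u$. This is because the tripod only gains a vertex, and the edge incident to $u$ is either kept or subdivided by that vertex. So $\ell_{\mathcal B_u}\le(2W/\lambda)\mathbf 1_{\mathcal B_u}$. By \autoref{prop:stable}, $\ell_{\mathcal N_u}\le(4W/\lambda)\mathbf 1_{\mathcal N_u}$. Two applications of \autoref{lem:loss} now give
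\begin{equation}\label{eq:second}
\|\Delta^2\nu\|_1\le\frac8\lambda\,\E{W;\,\mathcal N_u}+\frac4\lambda\,\E{W;\,\mathcal B_u}.
\end{equation}

We have $\sum_u\E{W;\,\mathcal B_u}\le2\,\E{W^2}$. To deal with $\mathcal N_u$, use the bijection $\phi_u$ again to write
\[
\E{W;\,\mathcal N_u}=\E{W;\,\mathcal B_u}+\E{W(T)-W(\phi_u(T));\,T\notin\mathcal B_u}.
\]
In each tree $T$, fix a path $P$ which attains the maximum in the definition of $W(T)$. If $u$ is not adjacent to $P$, then $\phi_u$ deletes no edge of $P$, apart from possibly subdividing one. So the vertices of $P$ still lie on a path, and $W(\phi_u(T))\ge W(T)$. At most $W(T)$ leaves are adjacent to $P$, and for each of them the decrease is at most $W(T)$. Hence $\sum_u\E{W;\,\mathcal N_u}\le3\,\E{W^2}$. Averaging \eqref{eq:second} over $u$ gives the second bound.
\end{proof}

\begin{proof}[Proof of \autoref{thm:smooth}]
Combine \autoref{prop:differences} with \autoref{lem:W}.
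\end{proof}

\begin{remark}\label{rem:mixture}
Suppose that the vertex set, degrees and weights are random, and that $T$ is conditionally uniform given them. Then \autoref{lem:loss} and \autoref{prop:differences} remain true, by averaging and the triangle inequality.
\end{remark}

\section{Local limit theorems for rooted trees}\label{sec:rooted}

We now prove \autoref{cor:degrees}, \autoref{cor:critical} and \autoref{thm:llt}. Constants denoted by $C$ may change from line to line. When the tree is $T^n$ they may depend on $\xi$ and on the sequence $(a_n)$, but not on $n$.

\subsection{From weak to local convergence}

A bound on $\Sm_2$ at the right scale is all that has to be added to convergence in distribution. The proof of the next lemma is in the Appendix.

\begin{restatable}{lemma}{transfer}\label{lem:transfer}
Let $X_n$ be integer-valued random variables such that $(X_n-\beta_n)/b_n\convdist X_\infty$, where $b_n\to\infty$. Suppose that $\Sm_2(X_n)\le K/b_n^2$ for all $n$. Then $X_\infty$ has a $K$-Lipschitz density $f$, and
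\[
\sup_{k\in\Z}\left|b_n\Prob{X_n=k}-f\big((k-\beta_n)/b_n\big)\right|\le2\sqrt{K\big(\kappa_n+\sqrt K/b_n\big)}\to0,
\]
where $\kappa_n$ is the Kolmogorov distance between the laws of $(X_n-\beta_n)/b_n$ and $X_\infty$.
\end{restatable}

\subsection{Trees with given out-degrees}\label{sec:outdegrees}

From $T_{\mathbf D}$ we construct an unrooted tree $\widehat T$ with weights on its leaves.
\begin{itemize}
\item If $X=\Ht$, join a new leaf $n+1$ to the root. Give it weight $n$, and give all other leaves weight $0$. Then $X_w(\widehat T)=\Ht(T_{\mathbf D})+n+1$, and $\widehat T$ is uniform among the trees with degrees $(D_1+1,\dots,D_n+1,1)$.
\item If $X=\Diam$, forget the root and give all leaves weight $0$. Then $X_w(\widehat T)=\Diam(T_{\mathbf D})$. Given that the root was $j$, the tree $\widehat T$ is uniform among those with degrees $(D_i+\mathbf 1_{i\ne j})_{i\le n}$.
\end{itemize}
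In both cases $\widehat T$ is uniform given its degrees, with $\lambda\ge n_0(\mathbf D)$ and
\[
\sigma^2\le1+\sum_i(D_i-1)^2\le2\sum_i(D_i-1)^2.
\]
So \autoref{lem:W} and the bound $W\le\lambda$ give
\begin{equation}\label{eq:epsbound}
\E{(W/\lambda)^2}\le\min\{1,C\varepsilon(\mathbf D)^2\}.
\end{equation}

\begin{proof}[Proof of \autoref{cor:degrees}]
The bounds on $\Sm_1$ and $\Sm_2$ follow from \eqref{eq:epsbound}, \autoref{prop:differences} and \autoref{rem:mixture}. The local limit theorem then follows from \autoref{lem:transfer}.
\end{proof}

\subsection{Relation to Bienaym\'e trees}

Label the vertices of $T^n$ uniformly at random and forget the plane order. It is standard that the result has the law of $T_{\mathbf D}$, where $\mathbf D$ is distributed as $(\xi_1,\dots,\xi_n)$ conditioned on $S_n=-1$; see, for example, \cite[Section 3.2]{goldschmidthill}. Let $\widehat T^n$ be the associated unrooted tree. It is uniform given its degrees, and \eqref{eq:epsbound} holds conditionally on $\mathbf D$.

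\begin{proof}[Proof of \autoref{cor:critical}]
For a critical offspring distribution, the proportion of vertices of $T^n$ with $k$ children converges in probability to $p_k$, for every $k$ (Janson~\cite[Theorem 7.11]{janson}). In particular $n_0(\mathbf D)/n\to p_0>0$. For fixed $J$ we have
\[
\sum_i(D_i-1)^2\le\sum_iD_i^2\le Jn+\Big(n-\sum_iD_i\mathbf 1_{D_i\le J}\Big)^2.
\]
After division by $n^2$, the right-hand side converges in probability to $(\sum_{k>J}kp_k)^2$, which is small for large $J$. So $\varepsilon(\mathbf D)\to0$ in probability. By \eqref{eq:epsbound} and \autoref{prop:differences}, $\Sm_1(X(T^n))\to0$. The remaining claims follow from \eqref{eq:sup} and the fact that the probabilities of two consecutive residue classes differ by at most $\Sm_1$.
\end{proof}

Under \eqref{eq:A} we need an estimate of the right order. Although $\xi$ may have infinite variance, the conditioning suppresses degrees much larger than $a_n$.

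\begin{proposition}\label{prop:average}
Assume \eqref{eq:A}. Then $\E{\sum_iD_i^2}\le Ca_n^2$, and the tree $\widehat T^n$ satisfies
\[
\E{(W/\lambda)^2}\le Cm_n^{-2}.
\]
\end{proposition}

\begin{proof}
We may assume that $n$ is large. We use three classical consequences of \eqref{eq:A}. The sequence $(a_n)$ is regularly varying of index $1/\alpha$. The estimates for truncated moments in \cite[Section XVII.5]{feller} give
\begin{equation}\label{eq:truncated}
\E{\min(\xi^2,a_n\xi)}\le Ca_n^2/n.
\end{equation}
Finally, by Gnedenko's local limit theorem \cite[Theorem 4.2.1]{ibragimovlinnik}, we have $\max_k\Prob{S_n=k}\le C/a_n$ and $\Prob{S_n=-1}\ge1/(Ca_n)$.

Let $\theta=2/a_n$. Since $e^{-y}\le1-y+\min(y^2,y)$ for $y\ge0$, the bound \eqref{eq:truncated} gives
\[
\E{e^{-\theta\xi}}\le1-\theta+C/n\le e^{-\theta+C/n}.
\]
Hence $\E{e^{-\theta S_j}}\le C$ for $j\le n$, and so $\Prob{S_j\le-k/2}\le Ce^{-k/a_n}$. Split $S_{n-1}$ into two independent sums whose lengths differ by at most one. If $S_{n-1}=-k$, then one of them is at most $-k/2$, and the other must then take a specified value. Therefore
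\begin{equation}\label{eq:lefttail}
\Prob{S_{n-1}=-k}\le\frac{C}{a_n}\,e^{-k/a_n},\qquad k\ge0.
\end{equation}

Let $\widehat D$ be a size-biased pick from $\mathbf D$. By exchangeability,
\[
\Prob{\widehat D=k}=kp_k\cdot\frac{n}{n-1}\,\frac{\Prob{S_{n-1}=-k}}{\Prob{S_n=-1}},
\]
which is the one-step case of the change of measure in \cite[Section 3.3]{goldschmidthill}. Using \eqref{eq:lefttail}, the inequality $ke^{-k/a_n}\le\min(k,a_n)$ and \eqref{eq:truncated}, we obtain
\[
\E{\sum_iD_i^2}=(n-1)\E{\widehat D}\le Cn\,\E{\xi^2e^{-\xi/a_n}}\le Ca_n^2.
\]
By Hoeffding's inequality, $\Prob{n_0(\mathbf D)<p_0n/2}\le e^{-p_0^2n/2}/\Prob{S_n=-1}$, which is exponentially small. On the complementary event, $\varepsilon(\mathbf D)^2\le Cn^{-2}\sum_iD_i^2$. The second claim now follows from \eqref{eq:epsbound}.
\end{proof}

\begin{proof}[Proof of \autoref{thm:llt}]
By \autoref{prop:differences}, \autoref{rem:mixture} and \autoref{prop:average},
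\begin{equation}\label{eq:Sbounds}
\Sm_1(X(T^n))\le C/m_n\qquad\text{and}\qquad\Sm_2(X(T^n))\le C/m_n^2.
\end{equation}
Now apply \autoref{lem:transfer} and \autoref{thm:AD}.
\end{proof}

\section{Conditioning on the height or diameter: proof of \autoref{thm:cond}}\label{sec:cond}

We assume \eqref{eq:A} throughout this section. Our aim is to show that the conditional law of the tree given $X(T^n)=k$ varies slowly with $k$, so that it can be compared with the conditional law given that $X(T^n)$ lies in a window.

We use the following form of the metric on $\mathbb M$, for which $\mathbb M$ is complete and separable (Miermont~\cite[Section 6]{miermont}). The distance between two spaces is the infimum of those $t$ for which there are a correspondence of distortion at most $2t$ and a coupling of the measures which gives that correspondence mass at least $1-t$.

Write $T=\widehat T^n$, with vertex set $V$. Since $\dGHP(m_n^{-1}T,m_n^{-1}T^n)\le1/m_n+1/n$, it is enough to prove the theorem for $m_n^{-1}T$. Write $X=X(T^n)$, which differs from $X_w(T)$ by a deterministic constant. For a $[0,1]$-valued function $G$ of the tree, put
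\[
g_G(k)=m_n\E{G(T);\,X=k}.
\]
By \eqref{eq:sup} and \eqref{eq:Sbounds},
\begin{equation}\label{eq:g1}
g_1(k)\le C\qquad\text{and}\qquad|g_1(k+1)-g_1(k)|\le C/m_n.
\end{equation}
Let $\mathcal F$ be the class of $1$-Lipschitz functions $F:\mathbb M\to[0,1]$. We regard each of them as the function $T\mapsto F(m_n^{-1}T)$.

\subsection{An equicontinuity estimate}

\begin{proposition}\label{prop:equi}
As $\delta\downarrow0$,
\[
\omega(\delta):=\limsup_{n\to\infty}\ \sup_{F\in\mathcal F}\ \sup_{|k-k'|\le\delta m_n}|g_F(k)-g_F(k')|\to0.
\]
\end{proposition}

\begin{proof}
We first prove such an estimate for a subtree with a bounded number of leaves, and then control what has been left out.

Let $Y_2=\gamma$. Obtain $Y_{j+1}$ from $Y_j$ by adding the path to the leaf $y\notin Y_j$ which maximises $\dist(y,Y_j)+\eta_y$, or put $Y_{j+1}=Y_j$ if no leaf remains. Thus $Y_3$ is the tripod. (If $T$ is a path, let $Y_j=T$ for all $j$.) Every leaf other than $a$ and $b$ has weight zero, so the leaf added at each step is a vertex at maximal distance from $Y_j$. Fix $J\ge3$. Equip $Y_J$ with the rescaled distance and with the image of the uniform measure on $V$ under the nearest-point projection, and let $F_J(T)$ be the value of $F$ at this space.

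At most $JW$ leaves are adjacent to $Y_J$. Let $u$ be any other leaf, and let $s_u$ be the number of vertices in the bush moved by $\psi_u$. For each $j<J$, this move does not increase the distance from any leaf to $Y_j$, and it leaves untouched the path added at the next step. By induction on $j$, the subtree $Y_J$ of $\psi_u(T)$ is that of $T$ with one edge subdivided. Only the vertices of the bush change their projections, so
\[
|F_J(T)-F_J(\psi_u(T))|\le1/m_n+s_u/|V|.
\]
A vertex $x$ lies in the bush moved by $\psi_u$ only if $u$ is adjacent to the path from $x$ to $\gamma$. So $\sum_us_u\le|V|W$, by \eqref{eq:comb}. It follows that
\[
\ell_{F_J}\le(J+1)W/\lambda+1/m_n,
\]
and hence $\|\ell_{F_J}\|_2\le CJ/m_n$ by \autoref{prop:average}. If $0\le k'-k\le\delta m_n$, then $\Prob{k\le X<k'}\le C\delta$ by \eqref{eq:g1}. So \autoref{lem:loss} and the Cauchy--Schwarz inequality give $g_{F_J}(k)-g_{F_J}(k')\le CJ\sqrt\delta$. The same holds with $1-F$ in place of $F$. Combining these two bounds with \eqref{eq:g1}, we obtain
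\begin{equation}\label{eq:skeleton}
|g_{F_J}(k)-g_{F_J}(k')|\le CJ\sqrt\delta+C\delta.
\end{equation}

Now fix $t>0$ and let $h=\lceil tm_n\rceil$. The \emph{fringe} of a vertex $x\notin\gamma$ is the subtree, rooted at $x$, of those vertices whose path to $\gamma$ contains $x$. Let $N$ be the number of vertices $x\notin\gamma$ whose fringe has height exactly $h$. These fringes are disjoint, so their deepest vertices give $N$ points at mutual distance at least $2h$. By \autoref{thm:AD}, the sequence of laws of $N$ is therefore tight for fixed $t$. Put
\[
G=\min\{1,N/(J-2)\},\qquad\text{so that}\qquad\lim_{J\to\infty}\limsup_{n\to\infty}\|G\|_2=0.
\]
Suppose that some vertex is at distance more than $h$ from $Y_J$. Then each of the $J-2$ paths added to $\gamma$ has length more than $h$. On each of them, the vertex at distance $h$ from the leaf has a fringe of height exactly $h$, by the maximality of that leaf. So $G=1$. Using the correspondence given by the projection onto $Y_J$, we conclude that in all cases
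\begin{equation}\label{eq:approx}
|F-F_J|\le h/m_n+G.
\end{equation}

To bound the loss of $G$, choose $\min(N,J-2)$ of the fringes counted by $N$, and choose in each a path of length $h$ starting at its root. These paths are disjoint. Suppose that $\psi_u(T)$ is defined. If $u$ is not adjacent to one of the chosen paths, then in $\psi_u(T)$ the root of that path is still off $\gamma$ and its fringe still has height exactly $h$. So $G$ does not decrease if $u$ is adjacent to none of the chosen paths, and otherwise it decreases by at most $1/(J-2)$. Counting also the at most $2W$ leaves for which $\psi_u(T)$ is undefined, we get
\[
\ell_G\le\frac{\min(N,J-2)\,W}{(J-2)\lambda}+\frac{2W}{\lambda}\,G=\frac{3W}{\lambda}\,G.
\]
By \autoref{lem:loss}, the Cauchy--Schwarz inequality and \autoref{prop:average}, $\max_kg_G(k)\le C\|G\|_2$. Together with \eqref{eq:g1}, \eqref{eq:skeleton} and \eqref{eq:approx}, this gives
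\[
\omega(\delta)\le Ct+C\limsup_{n\to\infty}\|G\|_2+CJ\sqrt\delta+C\delta,
\]
where $C$ does not depend on $t$, $J$ or $\delta$. Let $\delta\downarrow0$, then $J\to\infty$, and finally $t\downarrow0$.
\end{proof}

\subsection{Convergence of the conditional laws}

\begin{proof}[Proof of \autoref{thm:cond}]
For probability measures $Q,Q'$ on $\mathbb M$, let $d(Q,Q')=\sup_{F\in\mathcal F}|Q(F)-Q'(F)|$. This is a complete metric which induces the weak topology \cite[Chapter 11]{dudley}. Let $Q^n$ be the law of $m_n^{-1}T$ given $X=k_n$, and let $Q^{n,\delta}$ be its law given $|X/m_n-x|\le\delta$. Then
\[
Q^n(F)=g_F(k_n)/g_1(k_n)\qquad\text{and}\qquad Q^{n,\delta}(F)=\overline g_F/\overline g_1,
\]
where the bar denotes the average over the integers $k$ with $|k/m_n-x|\le\delta$. By \autoref{thm:llt}, $g_1(k_n)\to f(x)>0$. Since $\overline g_F\le\overline g_1$, it follows that
\[
\limsup_{n\to\infty}d(Q^n,Q^{n,\delta})\le2\omega(2\delta)/f(x).
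\]
The random variable $X(\Tcal_\alpha)$ has a continuous density which is positive at $x$. So, by \autoref{thm:AD}, $Q^{n,\delta}$ converges to the law $Q_x^\delta$ of $\Tcal_\alpha$ given $|X(\Tcal_\alpha)-x|\le\delta$. \autoref{prop:equi} now shows that $(Q^n)$ is a Cauchy sequence. Its limit $Q_x$ satisfies $d(Q_x,Q_x^\delta)\le2\omega(2\delta)/f(x)$. Hence $Q_x^\delta\to Q_x$ as $\delta\downarrow0$, and in particular $Q_x$ does not depend on $(k_n)$.
\end{proof}

\section{Unlabelled trees}\label{sec:unlabelled}

In this section we prove \autoref{thm:unlabelled}. As in the work of Panagiotou and Stufler~\cite{panagiotoustufler}, we sample a tree together with an automorphism and study the subtree of fixed points. The rest of the tree will be recorded by the weights.

Let $t_n$ and $r_n$ be the numbers of unrooted and rooted unlabelled trees with $n$ vertices, and let $A(x)=\sum_nr_nx^n$. By Otter~\cite{otter}, the series $A$ has a radius of convergence $\varrho\in(0,1)$ with $A(\varrho)=1$, and $t_n$ is asymptotic to a positive constant times $\varrho^{-n}n^{-5/2}$. In particular, $r_n\le\varrho^{-n}$.

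Let $(T,\tau)$ be uniform among the pairs consisting of a tree on $\{1,\dots,n\}$ and an automorphism of it. Each isomorphism class contributes exactly $n!$ pairs, so the class of $T$ is distributed as $U^n$. Let $\mathcal K$ be the set of fixed points of $\tau$. If it is non-empty, it spans a subtree of $T$.

\begin{lemma}\label{lem:fixed}
There is a constant $\theta>0$ such that $\Prob{|\mathcal K|\le\theta n}$ is exponentially small in $n$.
\end{lemma}

\begin{proof}
If $\mathcal K$ is empty, then $\tau$ reverses a central edge, and $T$ consists of two isomorphic rooted trees joined at their roots. This has probability at most $r_{n/2}/t_n$, which is exponentially small.

Let $R(x,y)$ be the sum of $x^ny^j/n!$ over all triples consisting of a tree on $\{1,\dots,n\}$, an automorphism with $j$ fixed points, and a distinguished fixed point. This is the cycle index series of rooted trees evaluated at $(xy,x^2,x^3,\dots)$. By P\'olya's equation for that series (see \cite[Section 4.1]{BLL}),
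\[
R=xyB(x)e^{R},\qquad\text{where }B(x)=\exp\Big(\sum_{k\ge2}A(x^k)/k\Big).
\]
Thus $R=\sum_{j\ge1}j^{j-1}(xyB(x))^j/j!$, which is at most $1$ whenever $0\le xyB(x)\le1/e$. Fix $x_0\in(\varrho,\sqrt\varrho)$, so that $B(x_0)<\infty$, and then fix $y_0\in(0,1)$ with $x_0y_0B(x_0)\le1/e$. We obtain
\[
\Prob{1\le|\mathcal K|\le\theta n}\le\frac1{t_n}\sum_{j\le\theta n}[x^ny^j]R(x,y)\le\frac{(x_0y_0^\theta)^{-n}}{t_n}.
\]
It remains to choose $\theta$ so small that $x_0y_0^\theta>\varrho$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:unlabelled}]
By \autoref{lem:fixed} we may condition throughout on the event $\{|\mathcal K|>\theta n\}$, at the cost of an exponentially small error. We take $n$ so large that $\theta n\ge3$.

Each component of $T-\mathcal K$ is joined to $\mathcal K$ by a single edge; root it at its endpoint of that edge. The automorphism $\tau$ permutes these rooted components. It maps none of them to itself, since it would then fix the root. So each orbit consists of at least two isomorphic rooted trees, all attached to the same vertex of $\mathcal K$. Replace each orbit by a single new leaf attached to that vertex, labelled by the least label in the orbit and weighted by the common height of its components. Call the resulting tree $\widehat T$, let $\mathcal O$ be the set of new leaves, and give all other leaves weight $0$. Writing $\widehat X=X_w(\widehat T)$ and $w^*$ for the largest weight, we have
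\begin{equation}\label{eq:diamhat}
\widehat X\le\Diam(T)\le\max\{\widehat X,\ 2w^*+2\}.
\end{equation}
Indeed, a path between two leaves of $T$ is accounted for by $\widehat X$ unless both of its ends lie in the same orbit.

Condition on $\tau$ and on the rooted forest $T-\mathcal K$. The pair $(T,\tau)$ is then specified by an arbitrary tree on $\mathcal K$ and an arbitrary choice of attachment vertex in $\mathcal K$ for each orbit. So $\widehat T$ is uniform among the trees on $\mathcal K\cup\mathcal O$ in which all elements of $\mathcal O$ are leaves. In particular, it is uniform given its degrees. Its Pr\"ufer code is a uniform word of length at most $n$ in the alphabet $\mathcal K$, and each $v\in\mathcal K$ occurs in it $d_v-1$ times. Hence
\[
\E{\sigma^2}\le n+\E{\sum_{v\in\mathcal K}(d_v-1)(d_v-2)}\le n+n/\theta.
\]
The number $\lambda$ of leaves is at least the number of unused letters. This number has conditional mean at least $|\mathcal K|(1-1/|\mathcal K|)^n\ge4^{-1/\theta}\theta n$, and it changes by at most one when a letter of the word is changed. By the Azuma--Hoeffding inequality, $\lambda\ge4^{-1/\theta}\theta n/2$ outside an event of exponentially small probability. So \autoref{lem:W} gives $\E{(W/\lambda)^2}=O(1/n)$. By \autoref{prop:differences} and \autoref{rem:mixture},
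\begin{equation}\label{eq:S2hat}
\Sm_2(\widehat X)=O(1/n).
\end{equation}

If $w^*\ge s$, then $T$ is obtained from a rooted tree with $n-2j$ vertices by joining to its root two copies of a rooted tree with $j$ vertices, for some $j>s$. The proportion of unlabelled trees of this form is at most
\[
\frac1{t_n}\sum_{s<j<n/2}r_jr_{n-2j}\le Cn^{5/2}\varrho^{s},
\]
which is $O(1/n)$ if $s$ is a sufficiently large multiple of $\log n$. Since $\widehat X\ge1$, the bounds \eqref{eq:sup} and \eqref{eq:S2hat} give $\mathbb P(\widehat X=k)\le Ck/n$ for $k\ge0$. Therefore, by \eqref{eq:diamhat},
\[
\Prob{\Diam(T)\ne\widehat X}\le\Prob{w^*\ge s}+\Prob{\widehat X\le2s+2}=O\big((\log n)^2/n\big).
\]

By Stufler's theorem, $\widehat X/\sqrt n$ converges in distribution to the same limit as $\Diam(U^n)/\sqrt n$. So \eqref{eq:S2hat} and \autoref{lem:transfer} give the local limit theorem for $\widehat X$. It passes to $\Diam(U^n)$ because the total variation distance between the two is $o(n^{-1/2})$. Finally, if $\nu$ is the mass function of $\widehat X$, then
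\[
\Big|\sum_k(-1)^k\nu(k)\Big|=\frac14\Big|\sum_k(-1)^k\Delta^2\nu(k)\Big|=O(1/n),
\]
which gives the last assertion.
\end{proof}

\appendix
\section{Appendix: omitted proofs}

\combmoment*

\begin{proof}
The argument is of the kind used in \cite{addarioberry} to bound the width. Delete a fixed leaf and root the tree at its neighbour. This gives a uniform rooted tree on $n=|V|-1\ge2$ labelled vertices, in which $v$ has $d_v-1$ children. Order the children of each vertex uniformly at random, and list the vertices in depth-first order as $v_1,\dots,v_n$. Let
\[
M=\max_{0\le i<n}\sum_{j\le i}(d_{v_j}-2)
\]
be the maximum of the \L ukasiewicz path, and let $M'$ be the same quantity for the mirror image of the tree, which has the same law.

The sum $\sum_{j\le i}(d_{v_j}-2)$ counts the children of strict ancestors of $v_{i+1}$ which lie to the right of its ancestral line. Those which lie to the left are counted by the corresponding sum in the mirror image. So the sum of $(d_v-2)^+$ along the ancestral line of any leaf is at most $M+M'$. Every path is covered by two such lines and the deleted leaf, and therefore
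\[
W\le2+2(M+M').
\]

Let $x_1,\dots,x_n$ be the numbers $d_v-2$, for the $n$ remaining vertices, in uniform random order. Their sum is $-1$. Put $Z_i=\sum_{j\le i}(x_j+1/n)$, so that $Z_0=Z_n=0$. By the cycle lemma, the increments of the \L ukasiewicz path may be realised as a cyclic shift of $(x_1,\dots,x_n)$. In this coupling,
\[
M\le2\max_{i\le n}\Big|\sum_{j\le i}x_j\Big|\le2+2\max_{i\le n}|Z_i|.
\]
The process $(Z_i/(n-i))_{i<n}$ is a martingale, and the variance formula for sampling without replacement gives
\[
\E{Z_k^2}=\frac{k(n-k)}{n(n-1)}\sum_j(x_j+1/n)^2\le\frac{k(n-k)}{n(n-1)}\,\sigma^2.
\]
Taking $k=\lfloor n/2\rfloor$ and using Doob's inequality, we get
\[
\E{\max_{i\le k}Z_i^2}\le\frac{4n^2}{(n-k)^2}\,\E{Z_k^2}\le8\sigma^2.
\]
The same bound holds for $n-k\le i\le n$, because $(-Z_{n-i})_i$ has the same law as $(Z_i)_i$. These two ranges cover all indices. Since $\sigma\ge1$, the result follows.
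\end{proof}

\transfer*

\begin{proof}
Let $f_n$ be the piecewise linear function which takes the value $b_n\Prob{X_n=k}$ at $(k-\beta_n)/b_n$, for each $k\in\Z$. It is the density of $(X_n+U-\beta_n)/b_n$, where $U$ is independent of $X_n$ with density $(1-|x|)^+$. By \eqref{eq:sup}, it is $K$-Lipschitz.

A $K$-Lipschitz probability density is bounded by $\sqrt K$. So, by the Arzel\`a--Ascoli theorem, a subsequence of $(f_n)$ converges locally uniformly to a $K$-Lipschitz function $f$. Integrating against compactly supported continuous functions shows that $f$ is a density for $X_\infty$. In particular $X_\infty$ has no atoms, and so $\kappa_n\to0$.

Since $|U|\le1$ and $f\le\sqrt K$, the distribution functions of $f_n$ and $f$ differ by at most $\kappa_n'=\kappa_n+\sqrt K/b_n$. The function $f_n-f$ is $2K$-Lipschitz, so for all real $x$ and all $t>0$,
\[
|f_n(x)-f(x)|\le\frac1{2t}\left|\int_{x-t}^{x+t}\big(f_n(y)-f(y)\big)\,dy\right|+Kt\le\frac{\kappa_n'}{t}+Kt.
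\]
Taking $t=\sqrt{\kappa_n'/K}$ gives the stated bound.
\end{proof}

\end{document}
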